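\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\calo}{{\mathcal O}}
\newcommand{\bbbc}{{\mathbb C}}
\newcommand{\bbbq}{{\mathbb Q}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\lr}{\mathbin{\lrcorner}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pic}{Pic}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{sit}[definition]{}

\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title[Derived Equivalence and the Beauville--Bogomolov Decomposition]
{The Derived Category determines the Beauville--Bogomolov Type
of a Simply Connected Ricci-Flat Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
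\maketitle

\section*{Introduction}

We show that two simply connected complex projective manifolds with trivial
canonical bundle and equivalent derived categories have
Beauville--Bogomolov decompositions of the same type. Their factors can be
matched so that Calabi--Yau manifolds correspond to Calabi--Yau manifolds and
hyperk\"ahler manifolds to hyperk\"ahler manifolds, with equal dimensions and
isomorphic Hochschild cohomology rings. An additional abelian factor is
allowed. This answers, for such manifolds, a question of Huybrechts and
Nieper-Wi\ss kirchen \cite{HN}.

The first four sections lead to this result, Theorem \ref{main}. In the fifth
we deduce that the algebra $\HH^*(X,\calo_X)$ is a derived invariant of these
manifolds in every dimension, and that all Hodge numbers are invariant if the
Calabi--Yau factors have dimension at most four. The last section removes all
hypotheses from one of the two manifolds: any derived partner of a product as
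above is locally a product, with factors of the same dimensions.

The question of \cite{HN} makes sense for arbitrary finite \'etale quotients
of such products. We do not settle it in that generality, and we indicate at
the end what is missing.

\section{The Decomposition Theorem and Derived Equivalence}

\begin{sit}\label{defs}
A \emph{manifold} is a connected smooth projective variety over $\bbbc$. Two
manifolds are \emph{derived partners} if their bounded derived categories of
coherent sheaves are equivalent as $\bbbc$-linear triangulated categories.
Derived partners have the same dimension, and if one has trivial canonical
bundle, so has the other \cite[4.1]{Hu}.

We call $Z$ a \emph{Calabi--Yau manifold} if $\dim Z\ge3$, the canonical
bundle is trivial, and $\HH^q(Z,\calo_Z)=0$ for $0<q<\dim Z$. No condition is
put on the fundamental group. We call $Z$ \emph{hyperk\"ahler} if it is simply
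connected and $\HH^0(Z,\Omega^2_Z)$ is spanned by a symplectic form $\sigma$.
This includes K3 surfaces. If $\dim Z=2m$, then
$\HH^*(Z,\calo_Z)=\bbbc[\bar\sigma]/(\bar\sigma^{m+1})$.

A manifold is \emph{split} if it is a product
$$
X=A\times X_1\times\dots\times X_r
$$
with $A$ an abelian variety, possibly a point, and each $X_i$ Calabi--Yau or
hyperk\"ahler. The \emph{type} of this decomposition records $\dim A$ and, up
to order, the kind and the dimension of each $X_i$.
\end{sit}

\begin{theorem}\label{BB}
{\em (Beauville, Bogomolov; see \cite{Be}.)}
A manifold whose real first Chern class vanishes has a finite \'etale cover
that is split. In particular, it is split if it is simply connected.\qed
\end{theorem}

\begin{sit}
Is the type of this decomposition determined by the derived category?
Huybrechts and Nieper-Wi\ss kirchen \cite{HN} raised the question and proved
that a derived partner of an abelian variety is abelian, and that a derived
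partner of a hyperk\"ahler manifold is hyperk\"ahler. The simplest remaining
instance is whether a Calabi--Yau manifold can be a derived partner of a
product of two others.

The question is tied to the conjecture that Hodge numbers are derived
invariants, since the type of a split manifold can be read off from
$\HH^*(X,\calo_X)$. Popa and Schnell \cite{PS} showed that derived partners
have isogenous Picard varieties, so that $h^{0,1}$ is invariant. Abuaf
\cite{Ab1} studied the invariance of the algebra $\HH^*(X,\calo_X)$ and proved
it in dimension at most four. Caucci and Pareschi \cite{CP} obtained all
$h^{0,q}$ for manifolds of maximal Albanese dimension, and Taelman \cite{Ta}
all Hodge numbers for hyperk\"ahler manifolds. Most recently Abuaf has
reproved the hyperk\"ahler theorem of \cite{HN} by means of Hermitian forms on
Hochschild homology \cite{Ab2}, and has treated holomorphic two-forms and
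stably holomorphically symplectic varieties \cite{Ab3}.

Our concern is with products involving Calabi--Yau factors of any dimension.
The difficulty is that an equivalence preserves only the total degree of
Hochschild cohomology, whereas holomorphic forms are singled out by a second
grading. We get around this by moving the gradings that come from the two
manifolds into one maximal torus of the automorphism group of the Hochschild
cohomology ring.
\end{sit}

\section{Polyvector Fields and the Mukai Pairing}

\begin{sit}\label{R}
Let $X$ be a manifold of dimension $n$ with trivial canonical bundle, let
$T_X$ be its tangent bundle and $\Omega$ a nonzero holomorphic $n$-form. Put
$$
R(X)=\bigoplus_{p,q}R^{p,q}(X),\qquad R^{p,q}(X)=\HH^q(X,\Lambda^pT_X).
$$
This is a bigraded algebra, graded commutative for the total degree $p+q$. We
write $R^k(X)$ for the part of total degree $k$. The K\"unneth formula gives
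$R(X\times X')=R(X)\otimes R(X')$.

The algebra $R(X)$ acts on $\HH^*(X,\bbbc)$ by contraction, and
$\alpha\mapsto\alpha\lr\Omega$ is an isomorphism
$R^{p,q}(X)\cong\HH^{n-p,q}(X)$. In particular $R^{n-1,1}(X)\ne0$, and
$R^1(X)=0$ if $h^{0,1}(X)=0$. By Serre duality the socle of $R(X)$ is the line
$R^{n,n}(X)$.

The two edges of $R(X)$ are the subalgebras
$$
E(X)=R^{0,*}(X)=\HH^*(X,\calo_X),\qquad
P(X)=R^{*,0}(X)=\HH^0(X,\Lambda^*T_X).
$$
Each has a one-dimensional socle, in degree $n$. For $E(X)$ this is Serre
duality. For $P(X)$, choose a Ricci-flat K\"ahler metric. By Bochner's
principle, see \cite{Be}, the holomorphic polyvector fields are exactly the
parallel ones. The perfect pairing
$\Lambda^pT_X\times\Lambda^{n-p}T_X\to\Lambda^nT_X$ remains perfect on the
invariants of the holonomy group, as that group is unitary.
\end{sit}

\begin{sit}
An equivalence $\Phi\colon D^b(X)\to D^b(Y)$ has a Fourier--Mukai kernel and
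so induces an isomorphism
$\Phi^H\colon\HH^*(X,\bbbq)\to\HH^*(Y,\bbbq)$. This map preserves the
difference $p-q$ of Hodge degrees and the \emph{Mukai pairing}
\cite[5.33, 5.39, 5.44]{Hu}. For trivial canonical bundle the pairing is
$$
\langle v,w\rangle=(\sqrt{-1})^{\,j}\int_Xv\wedge w,
\qquad v\in\HH^j(X,\bbbc).
$$
The Hochschild--Kostant--Rosenberg isomorphism, twisted by the square root of
the Todd class, identifies Hochschild cohomology with $R(X)$ as an algebra
\cite{CV}. It identifies Hochschild homology with $\HH^*(X,\bbbc)$ as a module
\cite{CRV}, compatibly with $\Phi^H$ \cite{MS}. We use these results in the
following form.
\end{sit}

\begin{theorem}\label{HKR}
{\em (\cite{CV,CRV,MS}; see also \cite{HN,Ta}.)}
An equivalence $\Phi\colon D^b(X)\to D^b(Y)$ induces an isomorphism of
algebras $\varphi\colon R(X)\to R(Y)$ that preserves the total degree and
satisfies
$$
\Phi^H(\alpha\lr v)=\varphi(\alpha)\lr\Phi^H(v)
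$$
for $\alpha\in R(X)$ and $v\in\HH^*(X,\bbbc)$.\qed
\end{theorem}

\begin{sit}\label{Q}
For $\alpha\in R^2(X)$ put
$$
Q_X(\alpha)=\langle\,\alpha\lr\Omega,\ \overline{\alpha\lr\Omega}\,\rangle.
$$
The class $\Phi^H(\Omega)$ is a nonzero holomorphic $n$-form on $Y$, and
$\Phi^H$ commutes with complex conjugation. Theorem \ref{HKR} therefore shows
that
$$
Q_X(\alpha)=0\quad\Longleftrightarrow\quad Q_Y(\varphi(\alpha))=0.
$$
We say that a subspace of $R^2(X)$ is \emph{anisotropic} if $Q_X$ vanishes on
none of its nonzero elements. The idea of separating the two kinds of manifold
by such a Hermitian form is taken from \cite{Ab2}.
\end{sit}

\begin{lemma}\label{HR}
\begin{enumerate}
\item $Q_X$ vanishes on $\HH^2(X,\calo_X)$.
\item If $0\ne\alpha\in\HH^1(X,T_X)$ and $\alpha\lr\omega=0$ in
$\HH^2(X,\calo_X)$ for some K\"ahler class $\omega$, then $Q_X(\alpha)\ne0$.
\item Let $X=Z\times X'$. The subspace $R^2(Z)\subseteq R^2(X)$ is anisotropic
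if $Z$ is Calabi--Yau, and is not anisotropic if $Z$ is hyperk\"ahler.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\alpha\in\HH^2(X,\calo_X)$ the class $\alpha\lr\Omega$ has degree $n+2$,
so its product with its conjugate is zero. This proves (1).

In (2), contract the equation $\omega\wedge\Omega=0$ with $\alpha$. The result
is $\omega\wedge(\alpha\lr\Omega)=0$. Thus $\alpha\lr\Omega$ is a nonzero
primitive class of type $(n-1,1)$, and the Hodge--Riemann relations apply.

If $Z$ is Calabi--Yau of dimension $d$, then $R^{0,2}(Z)=0$ and
$R^{2,0}(Z)\cong\HH^{d-2,0}(Z)=0$. Hence $R^2(Z)=\HH^1(Z,T_Z)$. For a product
K\"ahler class $\omega$ and $\alpha\in R^2(Z)$, the class $\alpha\lr\omega$
comes from $\HH^2(Z,\calo_Z)=0$, and (2) applies. If $Z$ is hyperk\"ahler,
apply (1) to $\bar\sigma$.
\end{proof}

\section{Maximal Tori and Tensor Factors}

In this section an \emph{algebra} is a finite-dimensional graded commutative
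$\bbbc$-algebra $R=\bigoplus_{k\ge0}R^k$ with $R^0=\bbbc$. The use of maximal
tori to compare tensor decompositions of such algebras goes back to Body and
Douglas \cite{BD}, to whom the uniqueness in Proposition \ref{unique} is
essentially due. We give the proofs, as we need to control the automorphism
that relates two decompositions.

\begin{sit}\label{torus}
A \emph{factorization} of $R$ is a family of graded subalgebras $R_i$ for
which multiplication $R_1\otimes\dots\otimes R_r\to R$ is an isomorphism. An
algebra $R\ne\bbbc$ is \emph{indecomposable} if in each factorization only one
factor differs from $\bbbc$. Write $R^+$ for the ideal of elements of positive
degree and $\Ind R=R^+/(R^+)^2$. For any factorization,
$\Ind R=\bigoplus_i\Ind R_i$, and the socle of $R$ is the tensor product of
the socles of the $R_i$.

Let $G$ be the identity component of the linear algebraic group of graded
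automorphisms of $R$. A factorization gives an action of $\Gm^r$ on $R$,
$$
(t_1,\dots,t_r)\cdot x_1\cdots x_r
=t_1^{\deg x_1}\cdots t_r^{\deg x_r}\,x_1\cdots x_r,\qquad x_i\in R_i,
$$
whose image is a torus $S\subseteq G$. The factor $R_i$ is recovered as the
space of elements fixed by the subgroup $\{t_i=1\}$. For $g\in G$, the torus
of the factorization $(gR_i)$ is $gSg^{-1}$.
\end{sit}

\begin{lemma}\label{conj}
Given a factorization of $R$ with torus $S$, and any torus $S'\subseteq G$,
there is $g\in G$ such that $gSg^{-1}$ commutes with $S'$. Each $gR_i$ is then
stable under $S'$.

In particular, if the grading of $R$ is refined by an algebra bigrading, there
is $g\in G$ such that all $gR_i$ are bigraded subalgebras.
\end{lemma}

\begin{proof}
The maximal tori of $G$ are conjugate \cite[11.3]{Bo}, so some $gSg^{-1}$ lies
in a maximal torus containing $S'$. Then $S'$ preserves the fixed space of
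each subgroup of $gSg^{-1}$. For the last assertion let $t\in\Gm$ act on
$R^{p,q}$ by $t^q$, and take for $S'$ the image of this action.
\end{proof}

\begin{proposition}\label{unique}
Let $R_1,\dots,R_r$ and $R'_1,\dots,R'_s$ be factorizations of $R$ into
indecomposable algebras. Then $r=s$ and, after renumbering, there is $g\in G$
with $gR_i=R'_i$ for all $i$.
\end{proposition}

\begin{proof}
By Lemma \ref{conj} we may assume that the tori $S$ and $S'$ of the two
factorizations commute. Then $R_i$ is homogeneous for the multigrading by
$\mathbb Z^s$ that the second factorization defines. Choose generators of
$R_i$ that are homogeneous for this multigrading and have nonzero classes in
$\Ind R_i$. Since
$$
\Ind R_i\subseteq\Ind R=\bigoplus_j\Ind R'_j,
$$
the multidegree of each generator has exactly one nonzero entry. In other
words, each generator lies in some $R'_j$.

The multiplication map $\bigotimes_j(R_i\cap R'_j)\to R_i$ is therefore
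surjective. It is injective, being a restriction of the isomorphism
$\bigotimes_jR'_j\to R$. As $R_i$ is indecomposable, $R_i\subseteq R'_j$ for
some $j$. By symmetry $R'_j\subseteq R_k$ for some $k$. Distinct factors meet
in $\bbbc$, so $k=i$ and $R_i=R'_j$.
\end{proof}

In degree two the automorphism $g$ does no harm.

\begin{lemma}\label{deg2}
If $R=F\otimes C$ is a factorization with $F^1=0$, then $F^2$ is stable under
$G$.
\end{lemma}

\begin{proof}
As $G$ is connected, it suffices to show that every derivation $D$ of $R$ of
degree zero preserves $F^2$. We have $R^2=F^2\oplus C^2$. Let $0\ne x\in F^2$
and write $Dx=x'+c$ with $x'\in F^2$ and $c\in C^2$. Choose $k$ with
$x^k\ne0=x^{k+1}$. Then
$$
0=D(x^{k+1})=(k+1)(x^kx'+x^kc).
$$
The component in $F\otimes C^2$ gives $x^k\otimes c=0$, whence $c=0$.
\end{proof}

\section{The Derived Invariance of the Decomposition}

We now return to the algebras $R(X)$. The edges $E(X)$ and $P(X)$ have the
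full length $n$, and this forces every bigraded factor to contribute to them.

\begin{lemma}\label{edges}
Let $X$ be a manifold of dimension $n$ with trivial canonical bundle, and let
$R(X)=\bigotimes_iR_i$ be a factorization into bigraded subalgebras. Put
$E_i=R_i^{0,*}$ and $P_i=R_i^{*,0}$.
\begin{enumerate}
\item The socle of $R_i$ is a line, of some bidegree $(a_i,b_i)$, and
$\sum a_i=\sum b_i=n$. The space $R_i^{p,q}$ is dual to $R_i^{a_i-p,b_i-q}$,
so it vanishes unless $p\le a_i$ and $q\le b_i$.
\item $E(X)=\bigotimes E_i$ and $P(X)=\bigotimes P_i$. The algebras $E_i$ and
$P_i$ satisfy Poincar\'e duality, with socles in degrees $b_i$ and $a_i$
respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
An algebra satisfies Poincar\'e duality exactly when its socle is a line, and
socles multiply under tensor products. Thus (1) follows from (\ref{R}).

The factorizations in (2) hold because no negative degrees occur. By
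(\ref{R}), the socle of $E_i$ is a line, of some degree $e_i$, with
$\sum e_i=n$. As $e_i\le b_i$ and $\sum b_i=n$, we get $e_i=b_i$. The same
argument applies to $P_i$.
\end{proof}

\begin{proposition}\label{prime}
If $Z$ is a Calabi--Yau or a hyperk\"ahler manifold, then $R(Z)$ is
indecomposable as an algebra graded by total degree.
\end{proposition}

\begin{proof}
Let $n=\dim Z$, and suppose that $R(Z)=R_1\otimes R_2$ with both factors
different from $\bbbc$. By Lemma \ref{conj} we may assume that they are
bigraded. In the notation of Lemma \ref{edges}, $(a_i,b_i)\ne(0,0)$ for
$i=1,2$.

Each of $E(Z)$ and $P(Z)$ is generated by a single element. The generators are
$\bar\Omega$ and $\Omega^{-1}$ in the Calabi--Yau case, and $\bar\sigma$ and
$\sigma^{-1}$ in the hyperk\"ahler case. So one of $E_1,E_2$ equals $\bbbc$,
and so does one of $P_1,P_2$. By Lemma \ref{edges}(2), one of $b_1,b_2$ and
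one of $a_1,a_2$ vanish. After renumbering, $b_1=a_2=0$. Then $R_1=P(Z)$ and
$R_2=E(Z)$, so that
$$
\HH^{1,1}(Z)\cong R^{n-1,1}(Z)=P(Z)^{n-1}\otimes\HH^1(Z,\calo_Z)=0.
$$
This is impossible, as $Z$ is projective.
\end{proof}

We can now answer the question of Section 1 for split manifolds.

\begin{theorem}\label{main}
Let $X=A\times X_1\times\dots\times X_r$ and
$Y=B\times Y_1\times\dots\times Y_s$ be split manifolds that are derived
partners. Then $A$ and $B$ are isogenous and $r=s$. After renumbering, the
following hold for each $i$.
\begin{enumerate}
\item The Hochschild cohomology rings $R(X_i)$ and $R(Y_i)$ are isomorphic as
graded algebras. In particular $\dim X_i=\dim Y_i$.
\item The isomorphism $\varphi$ of Theorem \ref{HKR} maps $R^2(X_i)$ onto
$R^2(Y_i)$.
\item The manifolds $X_i$ and $Y_i$ are both Calabi--Yau or both
hyperk\"ahler.
\end{enumerate}
In particular, simply connected derived partners with trivial canonical bundle
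have Beauville--Bogomolov decompositions of the same type.
\end{theorem}

\begin{proof}
The assertion on $A$ and $B$ follows from \cite{PS}, because
$\Pic^0X=\Pic^0A$ and $\Pic^0Y=\Pic^0B$.

The algebra $R(A)$ is the exterior algebra on $R^1(A)$. It is thus a tensor
product of two-dimensional algebras, each with a generator of degree one.
Together with the $R(X_i)$ these form a factorization of $R(X)$, and all the
factors are indecomposable by Proposition \ref{prime}. Transport this
factorization to $R(Y)$ by $\varphi$, and compare it with the analogous one
defined by the decomposition of $Y$.

By Proposition \ref{unique}, some $g$ in the identity component of
$\Aut R(Y)$ carries the first factorization to the second. The factors coming
from $A$ and $B$ are exactly those that are nonzero in degree one. Hence $r=s$
and, after renumbering,
$$
g\varphi(R(X_i))=R(Y_i).
$$
The socle of $R(X_i)$ has degree $2\dim X_i$, so (1) follows.

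By Lemma \ref{deg2}, $g$ preserves $\varphi(R^2(X_i))$, which proves (2). By
(2) and (\ref{Q}), the subspace $R^2(X_i)$ is anisotropic if and only if
$R^2(Y_i)$ is, and (3) follows from Lemma \ref{HR}(3). The last assertion
follows from Theorem \ref{BB}.
\end{proof}

\section{Applications to Hodge Numbers}

By the K\"unneth formula and (\ref{defs}), the algebra $\HH^*(X,\calo_X)$ of a
split manifold depends only on its type. Theorem \ref{main} therefore gives
the following.

\begin{corollary}\label{units}
Split manifolds $X$ and $Y$ that are derived partners have isomorphic graded
algebras $\HH^*(X,\calo_X)\cong\HH^*(Y,\calo_Y)$. In particular
$h^{0,q}(X)=h^{0,q}(Y)$ for all $q$.\qed
\end{corollary}

For the remaining Hodge numbers we use the matching of the individual factors.
If $Z$ is hyperk\"ahler, the symplectic form identifies $R(Z)$ with
$\HH^*(Z,\bbbc)$ as a bigraded algebra, and the structure of the latter is
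well known.

\begin{theorem}\label{LLV}
{\em (Fujiki; Looijenga--Lunts \cite{LL}; Verbitsky \cite{Ve}; see
\cite{GKLR}.)}
Let $Z$ be hyperk\"ahler of dimension $2m$. There is a nondegenerate quadratic
form $q_Z$ on $\HH^2(Z,\bbbc)$ such that $\int x^{2m}$ is a fixed nonzero
multiple of $q_Z(x)^m$.

Let $\fg$ be the Lie algebra generated by the $\mathfrak{sl}_2$-triples of the
classes in $\HH^2(Z,\bbbc)$ with the hard Lefschetz property, and let
$\bar\fg$ be the derived algebra of its part of degree zero. Then $\bar\fg$
acts on $\HH^*(Z,\bbbc)$ by derivations and maps isomorphically onto
$\mathfrak{so}(\HH^2(Z,\bbbc),q_Z)$. It contains the Hodge operator, which
multiplies $\HH^{p,q}(Z)$ by $p-q$.\qed
\end{theorem}

\begin{corollary}\label{hodge}
Let $X$ and $Y$ be split manifolds that are derived partners. If the
Calabi--Yau factors of $X$ have dimension at most four, then $X$ and $Y$ have
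the same Hodge numbers.
\end{corollary}

\begin{proof}
By Theorem \ref{main} and the K\"unneth formula, it suffices to recover the
Hodge numbers of a factor $Z$ of known kind from the graded algebra $R(Z)$.

For hyperk\"ahler $Z$ we argue as in \cite{Ta}. The Lie algebra $\bar\fg$ and
its action are defined in terms of the graded algebra alone. The Hodge
operator acts on $\HH^2$ semisimply, with simple eigenvalues $2$ and $-2$ and
all other eigenvalues zero. Any two such elements of the orthogonal Lie
algebra are conjugate under an inner automorphism. They therefore have the
same eigenvalues, with multiplicities, on each $\HH^k(Z,\bbbc)$.

Put $d_k=\dim R^k(Z)$. For a Calabi--Yau threefold, $d_2=h^{2,1}$ and
$d_3=2+2h^{1,1}$. For a Calabi--Yau fourfold,
$$
d_2=h^{3,1},\qquad d_3=2h^{2,1},\qquad d_4=2+2h^{1,1}+h^{2,2},
$$
and the Riemann--Roch theorem supplies the standard relation
$h^{2,2}=44+4h^{1,1}+4h^{3,1}-2h^{2,1}$. In both cases these equations
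determine the Hodge diamond.
\end{proof}

\section{The Case of an Arbitrary Partner}

The fundamental group is not a derived invariant, even for Calabi--Yau
threefolds \cite{Sch}. It is thus natural to ask what remains true when
nothing is assumed about $Y$.

\begin{sit}\label{setup}
Let $X=X_0\times X_1\times\dots\times X_r$ be a product of manifolds with
trivial canonical bundle, of dimensions $n_i$, and assume $h^{0,1}(X_i)=0$ for
$i\ge1$. Let $Y$ be any derived partner of $X$, and put $n=\sum n_i$.

By Theorem \ref{HKR} and Lemma \ref{conj} there is a factorization
$$
R(Y)=R_0\otimes\dots\otimes R_r,\qquad R_i=g\varphi(R(X_i)),
$$
into bigraded subalgebras, with $g$ in the identity component of $\Aut R(Y)$.
For $i\ge1$ we have $R_i^1=0$, and $R_i^2=\varphi(R^2(X_i))$ by Lemma
\ref{deg2}.

We keep the notation of Lemma \ref{edges}, so that $a_i+b_i=2n_i$. Let
$\pi_i\in P_i^{a_i}$ and $\eta_i\in E_i^{b_i}$ be generators of the socles of
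$P_i$ and $E_i$. The product of all the $\pi_i$ and $\eta_i$ generates
$R^{n,n}(Y)$. In particular $\pi_i\eta_i\ne0$.
\end{sit}

\begin{theorem}\label{split}
In the situation of (\ref{setup}) one has $a_i=b_i=n_i$, and
$$
T_Y=T_0\oplus\dots\oplus T_r,
$$
where $T_i$ is a subbundle of rank $n_i$ with trivial determinant that is
parallel for every Ricci-flat K\"ahler metric on $Y$.
\end{theorem}

\begin{proof}
Fix such a metric, with K\"ahler form $\omega$, and let $\bar T^*$ be the
bundle of $(0,1)$-forms. Represent classes in $R(Y)$ by harmonic forms with
values in polyvector fields. Contraction with the parallel form $\Omega$
identifies these with ordinary harmonic forms.

By Bochner's principle the $\pi_i$ and $\eta_i$ are parallel. Exterior
multiplication by a parallel form and contraction with a parallel tensor
commute with the Laplacian. Hence multiplication by $\pi_i$ or $\eta_i$
preserves harmonic representatives, and an equation such as $\eta_iy=0$ in
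$R(Y)$ holds pointwise.

Consider the parallel subbundles
$$
K_i=\{\theta\in\bar T^*:\theta\wedge\eta_i=0\},\qquad
T_i=\{v\in T_Y:v\wedge\pi_i=0\}.
$$
By linear algebra $K_i$ has rank at most $b_i$. Likewise $T_i$ has rank at
most $a_i$, and if equality holds then $\pi_i$ spans $\det T_i$.

Let $y\in R^{n-1,1}(Y)$ correspond to $\omega$. At each point it is a tensor
of rank $n$ in $\Lambda^{n-1}T_Y\otimes\bar T^*$. In the factorization of
$R(Y)$, write $y=\sum y_i$, where $y_i$ collects the terms whose component in
$R_i$ has second degree $q=1$. Then $\eta_iy_i=0$, because $R_i$ vanishes in
second degree $b_i+1$. So $y_i$ is a section of
$\Lambda^{n-1}T_Y\otimes K_i$. As $y$ has rank $n$, the $K_i$ span $\bar T^*$.
Since $\sum b_i=n$, it follows that
$$
\bar T^*=\bigoplus K_i,\qquad\operatorname{rank}K_i=b_i.
$$
Thus $y_i$ is the $K_i$-component of $y$, and has rank $b_i$ at each point.

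Apply the same reasoning to the class in $R^{1,n-1}(Y)$ that corresponds to
$\omega^{n-1}$, using the first degree $p$ and the $\pi_i$. It shows that
$T_Y=\bigoplus T_i$, that $T_i$ has rank $a_i$, and that $\pi_i$ trivializes
$\det T_i$.

It remains to compare $a_i$ with $b_i$. A term of $y_i$ has total first degree
$n-1$. So its component in one factor $R_j$ has first degree $a_j-1$, and for
$k\ne j$ its component in $R_k$ has first degree $a_k$. If $j\ne i$, the term
involves the two spaces
$$
R_j^{a_j-1,0}\cong(P_j^1)^*\qquad\text{and}\qquad
R_i^{a_i,1}\cong(E_i^{b_i-1})^*\cong E_i^1,
$$
where the isomorphisms come from Lemma \ref{edges}. One of these spaces is
zero, since $R_0$ is the only factor that can be nonzero in degree one. Hence
only $j=i$ occurs, and
$$
y_i=z_i\cdot\prod_{k\ne i}\pi_k,\qquad z_i\in R_i^{a_i-1,1}.
$$
The polyvector values of $y_i$ therefore lie in
$\Lambda^{a_i-1}T_i\wedge\prod_{k\ne i}\pi_k$, a bundle of rank $a_i$. This
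gives $b_i\le a_i$. Both families of numbers have sum $n$, so $a_i=b_i$, and
their common value is $n_i$.
\end{proof}

For split $X$ this yields a version of Corollary \ref{units} with no
hypothesis on $Y$.

\begin{theorem}\label{any}
Let $X$ be a split manifold and $Y$ any derived partner of $X$. There is an
injective homomorphism of graded algebras
$$
\HH^*(X,\calo_X)\longrightarrow\HH^*(Y,\calo_Y).
$$
It is an isomorphism if the Calabi--Yau factors of $X$ have dimension at most
five.
\end{theorem}

\begin{proof}
Use (\ref{setup}) with $X_0=A$. We have $\HH^*(Y,\calo_Y)=\bigotimes E_i$, and
$E_i$ has its socle in degree $n_i$ by Theorem \ref{split}. We compare $E_i$
with $E(X_i)$ for each $i$.

As $R_0$ is an exterior algebra on elements of degree one, so is $E_0$. It has
$n_0$ generators, whence $E_0\cong E(A)$.

Let $X_i$ be Calabi--Yau. Then $1$ and $\eta_i$ span a copy of $E(X_i)$ in
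$E_i$. The space $R_i^2$ is anisotropic by (\ref{Q}) and Lemma \ref{HR}(3), so
$E_i^2=0$ by Lemma \ref{HR}(1). Also $E_i^1=0$, and by duality $E_i$ vanishes
in degrees $n_i-1$ and $n_i-2$. If $n_i\le5$, this leaves only the span of $1$
and $\eta_i$.

Let $X_i$ be hyperk\"ahler of dimension $2m$. Transport the quadratic form of
Theorem \ref{LLV} to $R_i^2$. The automorphism that multiplies $R_i^{p,q}$ by
$t^q$ multiplies the socle by $t^{2m}$, hence the quadratic form by $t^2$. So
$E_i^2$ and $P_i^2$ are isotropic for this form and dual to each other.

We claim that they are nonzero. Otherwise $R_i^2\subseteq\HH^1(Y,T_Y)$. For
$\alpha\in R_i^2$ and a K\"ahler class $\omega$ on $Y$, the class
$e=\alpha\lr\omega$ lies in
$$
\HH^2(Y,\calo_Y)=\bigoplus_{j\ne i}E_j^2.
$$
Multiplication by $\eta_i$ is injective on this space, and
$\eta_ie=(\eta_i\alpha)\lr\omega=0$ because $\eta_i\alpha=0$. Thus $e=0$, and
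$R_i^2$ is anisotropic for $Q_Y$ by Lemma \ref{HR}(2). This contradicts
(\ref{Q}) and Lemma \ref{HR}(3).

Choose nonzero $x\in E_i^2$ and $x'\in P_i^2$. By Theorem \ref{LLV}, the
automorphisms of $R_i\cong\HH^*(X_i,\bbbc)$ act transitively on the nonzero
isotropic vectors of the quadratic form. Multiplication by $\bar\sigma^m$ on
$\HH^*(X_i,\bbbc)$ has rank $\sum_ph^{p,0}(X_i)=m+1$. The same is therefore
true of multiplication by $x^m$ and by $x'^m$ on $R_i$. In particular
$x^m\ne0$, and $x'^m$ is a nonzero multiple of $\pi_i$.

Multiplication by $\pi_i$ is injective on $E_i$, since it does not kill the
socle $\bbbc\eta_i$. Hence $\dim E_i\le m+1$, and
$E_i=\bbbc[x]/(x^{m+1})\cong E(X_i)$.
\end{proof}

\begin{sit}
Theorem \ref{split} says that every derived partner of $X$ splits, locally, at
least as finely as $X$ does. To answer the question of \cite{HN} for all
manifolds with vanishing first Chern class, one would also have to start from
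a finite \'etale quotient of a product. The algebra $R(Y)$ of such a quotient
is the ring of invariants of a tensor product and need not itself factor, so
Proposition \ref{prime} says nothing about it. We have not excluded that such
a quotient is a derived partner of a simply connected Calabi--Yau manifold.
For the same reason we do not know whether the restriction on dimensions in
Theorem \ref{any} can be removed.
\end{sit}

\begin{thebibliography}{GKLR}

\bibitem[Ab1]{Ab1} R.~Abuaf, \emph{Homological units}, Int. Math. Res. Not.
(2017), 6943--6960.

\bibitem[Ab2]{Ab2} R.~Abuaf, \emph{Hirzebruch signature theorem on Hochschild
homology, with applications to derived invariance of Hodge numbers},
arXiv:2609.08917.

\bibitem[Ab3]{Ab3} R.~Abuaf, \emph{Derived invariance of holomorphic two-forms
and homological motives of stably holomorphically symplectic varieties},
arXiv:2611.11708.

\bibitem[Be]{Be} A.~Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la
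premi\`ere classe de Chern est nulle}, J. Differential Geom. \textbf{18}
(1983), 755--782.

\bibitem[BD]{BD} R.~Body and R.~Douglas, \emph{Tensor products of graded
algebras and unique factorization}, Amer. J. Math. \textbf{101} (1979),
909--914.

\bibitem[Bo]{Bo} A.~Borel, \emph{Linear Algebraic Groups}, second edition,
Springer, 1991.

\bibitem[CRV]{CRV} D.~Calaque, C.~Rossi and M.~Van den Bergh,
\emph{C\u{a}ld\u{a}raru's conjecture and Tsygan's formality}, Ann. of Math.
\textbf{176} (2012), 865--923.

\bibitem[CV]{CV} D.~Calaque and M.~Van den Bergh, \emph{Hochschild cohomology
and Atiyah classes}, Adv. Math. \textbf{224} (2010), 1839--1889.

\bibitem[CP]{CP} F.~Caucci and G.~Pareschi, \emph{Derived invariants arising
from the Albanese map}, Algebr. Geom. \textbf{6} (2019), 730--746.

\bibitem[GKLR]{GKLR} M.~Green, Y.-J.~Kim, R.~Laza and C.~Robles, \emph{The LLV
decomposition of hyper-K\"ahler cohomology (the known cases and the general
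conjectural behavior)}, Math. Ann. \textbf{382} (2022), 1517--1590.

\bibitem[Hu]{Hu} D.~Huybrechts, \emph{Fourier--Mukai Transforms in Algebraic
Geometry}, Oxford University Press, 2006.

\bibitem[HN]{HN} D.~Huybrechts and M.~Nieper-Wi\ss kirchen, \emph{Remarks on
derived equivalences of Ricci-flat manifolds}, Math. Z. \textbf{267} (2011),
939--963.

\bibitem[LL]{LL} E.~Looijenga and V.~Lunts, \emph{A Lie algebra attached to a
projective variety}, Invent. Math. \textbf{129} (1997), 361--412.

\bibitem[MS]{MS} E.~Macr\`\i\ and P.~Stellari, \emph{Infinitesimal derived
Torelli theorem for K3 surfaces}, with an appendix by S.~Mehrotra, Int. Math.
Res. Not. (2009), 3190--3220.

\bibitem[PS]{PS} M.~Popa and C.~Schnell, \emph{Derived invariance of the
number of holomorphic 1-forms and vector fields}, Ann. Sci. \'Ec. Norm.
Sup\'er. \textbf{44} (2011), 527--536.

\bibitem[Sch]{Sch} C.~Schnell, \emph{The fundamental group is not a derived
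invariant}, in: Derived Categories in Algebraic Geometry, Eur. Math. Soc.,
2012, 279--285.

\bibitem[Ta]{Ta} L.~Taelman, \emph{Derived equivalences of hyperk\"ahler
varieties}, Geom. Topol. \textbf{27} (2023), 2649--2693.

\bibitem[Ve]{Ve} M.~Verbitsky, \emph{Cohomology of compact hyperk\"ahler
manifolds and its applications}, Geom. Funct. Anal. \textbf{6} (1996),
601--611.

\end{thebibliography}

\end{document}
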